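\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\ell_{\mathrm{bit}}}
\newcommand{\tup}{\tau_{\top}}
\newcommand{\tlo}{\tau_{\bot}}
\newcommand{\Filter}{\mathsf{Filter}}

\title{Differentially Private Frequent-Substring Mining in Two Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ users each hold a string of length at most $\ell$ over an alphabet $\Sigma$.
Guo, Holland and Wu (2026) showed that the frequent substrings can be found under $\eps$-differential privacy with error $\tilde O(\ell/\eps)$ in near-linear time.
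Their proof combines a binary encoding, sparse suffix trees of candidates, heavy-light decompositions and the binary tree mechanism.
We give a proof that uses none of these.
Our algorithm repeats one step: append a known block of length $k$ to a known string whose length is a multiple of $k$, and keep the result if its noisy count is large.
The block length runs up through the powers of two and then back down.
The new strings tested in a step are prefix-free, so plain Laplace noise suffices.
The algorithm takes $O(n\ell\log|\Sigma|)$ time and $O(n\ell)$ space on every run, and on polynomial-size alphabets its additive error is smaller by two logarithmic factors.
\end{abstract}

\section{Introduction}

Phrases that many people type and routes that many people travel are useful statistics, but they are computed from sensitive records~\cite{CFDS12,KGKY21}.
\emph{Differentially private frequent substring mining} asks for the common substrings of a collection of strings, subject to the output revealing little about any one of them.

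For $n$ strings of length at most $\ell$, Bernardini, Bille, G{\o}rtz and Steiner~\cite{BBGS25} achieved error $\tilde O(\ell/\eps)$ and showed that this is optimal up to logarithmic factors.
Their algorithm takes $O(n^2\ell^4)$ time and space.
Guo, Holland and Wu~\cite{GHW26} brought both costs down to near-linear, and theirs is the only proof of that result we know.
Both papers arrange candidates in a tree, cut the tree into heavy paths, and run a private prefix-sum mechanism along each path.
\begin{quote}
\emph{\underline{Research Question}: Is thresholding independent Laplace counts enough to obtain the same theorem?}
\end{quote}

\paragraph{Our Contributions.}
We show that it is.

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]
An $\eps$-differentially private algorithm made of $2\lfloor\log\ell\rfloor+1$ rounds of Laplace thresholding separates frequent from infrequent substrings with additive error $\tilde O(\ell/\eps)$, in $O(n\ell\log|\Sigma|)$ time and $O(n\ell)$ space.
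\end{theorem}

The proof quotes three textbook facts: the Laplace mechanism, basic composition, and the construction of a suffix tree.
Everything else is proved here.
Table~\ref{tab:comparison} compares the bounds, and Corollary~\ref{cor:ghw} recovers the main theorem of~\cite{GHW26} with its exact constants.
The corollary spells out two conditions that are implicit in~\cite{GHW26}: the lower threshold must leave room for the noise, and the alphabet must not be enormous.
Without them the statement is false (see Section~\ref{sec:algorithm} and Appendix~\ref{app:alphabet}).
Theorem~\ref{thm:main} itself holds for every alphabet.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & Additive error & Time & Space\\
\midrule
\cite{BBGS25} &
$O\bigl(\frac{\ell}{\eps}\log\ell\,(\log^2\frac{n\ell}{\beta}+\log|\Sigma|)\bigr)$ &
$O(n^2\ell^4+|\Sigma|)$ & $O(n^2\ell^4)$\\[3pt]
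\cite{GHW26} &
$O\bigl(\frac{\ell}{\eps}\log\ell\,\log\lb\,\log(n\lb)\log\frac{n\lb}{\beta}\bigr)$ &
$O(n\lb+|\Sigma|)$ & $O(n\ell+|\Sigma|)$\\[3pt]
Theorem~\ref{thm:main} &
$O\bigl(\frac{\ell}{\eps}(\log\ell\,\log\frac{n\ell}{\beta}+\log|\Sigma|)\bigr)$ &
$O(n\lb)$ & $O(n\ell)$\\
\bottomrule
\end{tabular}
\caption{Bounds for failure probability $\beta$, where $\lb=\ell(\lceil\log|\Sigma|\rceil+1)$. The second row presumes a bound on $|\Sigma|$.}
\label{tab:comparison}
\end{table}

\paragraph{Algorithm Overview.}
We grow a prefix-closed set $T$, starting from the frequent letters.
A round with step $k$ tests the concatenations $uv\notin T$ with $u,v\in T$, where $|v|=k$ and $k$ divides $|u|$.
An upward sweep $k=1,2,4,\dots$ finds the frequent strings whose length is a power of two.
A downward sweep $k=\dots,4,2,1$ assembles all the others from these blocks.
For instance, a frequent string of length $13$ is reached through its prefixes of lengths $8$ and $8+4$.

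No string tested in a round is a prefix of another, so a user contributes at most $\ell$ to that round's counts.
There may be quadratically many candidates, but almost all of them pass with the same tiny probability, and these can be handled together.

The upward sweep is the doubling of~\cite{BBGS25}.
The downward sweep is a form of the noisy binary search over tree levels of Lebeda, Erb, Cebere and Bellet~\cite{LECB26}.
The fast sampling is due to Cormode, Procopiuc, Srivastava and Tran~\cite{CPST12}.
What we add is the observation that the two sweeps can be the same operation, with the blocks found going up confining the binary search to a product set of polynomial size.
Appendix~\ref{app:related} gives further credits.

\paragraph{Organization.}
Sections~\ref{sec:setup} and~\ref{sec:prelim} state the problem and the tools.
Section~\ref{sec:algorithm} gives the theorem and the algorithm, Section~\ref{sec:analysis} the analysis, and Section~\ref{sec:conclusion} concludes.

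\section{Problem Setup}\label{sec:setup}

\subsection{Notation}
A dataset $D=(S_1,\dots,S_n)$ consists of nonempty strings of length at most $\ell$ over $\Sigma=\{1,\dots,|\Sigma|\}$.
We write $\log$ for $\log_2$ and assume $\ell\ge2$, as the parameters of~\cite{GHW26} also require.
Put $r=\lceil\log|\Sigma|\rceil+1$ and $\lb=\ell r$.

For a nonempty string $P$, let $f_S(P)$ count the positions of $S$ at which an occurrence of $P$ starts, and let $f_D(P)=\sum_i f_{S_i}(P)$ be its \emph{frequency}.
Every nonempty substring of $P$ has frequency at least $f_D(P)$.
The empty string is $\lambda$, and $U\circ V=\{uv:u\in U,\ v\in V\}$.
A set is \emph{prefix-closed} if it contains all prefixes of its members.

\subsection{Privacy Guarantee}
Two datasets are \emph{neighbors} if one is obtained from the other by replacing a single string.

\begin{definition}[\cite{DMNS06}]
An algorithm $\mathcal M$ is \emph{$\eps$-differentially private} ($\eps$-DP) if
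$\Pr[\mathcal M(D)\in E]\le e^{\eps}\Pr[\mathcal M(D')\in E]$
for all neighbors $D,D'$ and all events $E$.
\end{definition}

\subsection{Differentially Private Frequent Substring Mining}

\begin{definition}[Inclusion-Exclusion Criterion~\cite{GHW26}]
A set of strings of lengths $1,\dots,\ell$ is a \emph{$(\tup,\tlo)$-IE set} for $D$ if it contains every $P$ with $f_D(P)\ge\tup$ and no $P$ with $f_D(P)\le\tlo$.
\end{definition}

The task is to output such a set privately, and the \emph{additive error} is $\tup-\tlo$.
As in~\cite{GHW26}, the output is a trie, a letter or pointer takes $O(1)$ words, and real arithmetic and drawing a Laplace variable take constant time.
A geometric variable is the rounded-up absolute value of a Laplace variable, and we charge constant time for it too.

\section{Preliminaries}\label{sec:prelim}

\subsection{Privacy}
A variable $Z\sim\mathrm{Laplace}(b)$ has density $\frac1{2b}e^{-|z|/b}$, so
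$\Pr[Z>\alpha]=\Pr[Z\le-\alpha]=\frac12e^{-\alpha/b}$ for $\alpha\ge0$.
A vector $g(D)$ has \emph{sensitivity} at most $\Delta$ if $\|g(D)-g(D')\|_1\le\Delta$ for all neighbors $D,D'$.

\begin{lemma}[Laplace Mechanism~\cite{DMNS06}]\label{lem:laplace}
Adding independent $\mathrm{Laplace}(b)$ noise to the entries of a vector of sensitivity at most $\Delta$ is $(\Delta/b)$-DP.
\end{lemma}

\begin{lemma}[Composition~\cite{DR14}]\label{lem:composition}
Suppose that algorithms are run in sequence, and that the $i$-th is $\eps_i$-DP for every fixed value of the earlier outputs.
Then any function of their outputs is $(\sum_i\eps_i)$-DP.
\end{lemma}

\subsection{Suffix Trees}
We store a prefix-closed set as a trie with one node per string.
A node keeps its depth, its last letter, a parent pointer, and a balanced search tree of its children.
Finding or adding a child thus takes $O(r)$ time.

\begin{lemma}[\cite{McC76}]\label{lem:suffix}
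Let $W$ be a string over an ordered alphabet of size $\sigma\ge2$ whose last letter occurs only once.
The path-compressed trie of the suffixes of $W$ can be built in $O(|W|\log\sigma)$ time and $O(|W|)$ space.
A substring $P$ occurs in $W$ as many times as there are leaves at or below the point reached by spelling $P$ from the root.
\end{lemma}

\subsection{Sparse Thresholding}
The following is the filter of~\cite{CPST12} with a cap on its output size.
Fix a real $\alpha>0$ and an integer $N\ge1$.
For $g\in\mathbb R_{\ge0}^M$, the procedure $\Filter(g,b)$ draws independent $Z_i\sim\mathrm{Laplace}(b)$ and says that index $i$ \emph{passes} if $g_i+Z_i>\alpha$.
It returns the passing indices if there are at most $N$ of them, and $\emptyset$ otherwise.

\begin{lemma}\label{lem:filter}
Suppose that $g$ has at most $N$ nonzero entries.
\begin{enumerate}
\item[(a)] Except with probability at most $\frac M2e^{-\alpha/b}$, the output contains every $i$ with $g_i\ge2\alpha$ and no $i$ with $g_i=0$.
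\item[(b)] Given $M$ and the nonzero entries in index order, the output can be sampled exactly in $O(N)$ worst-case time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\frac12e^{-\alpha/b}$.

(a) An index with $g_i=0$ passes with probability $p$, and one with $g_i\ge2\alpha$ fails to pass with probability at most $p$.
Except with probability $Mp$, none of these errors occurs.
In that case at most $N$ indices pass, so all of them are returned.

(b) Scan the indices in order.
At a nonzero entry, draw $Z_i$.
Within a run of zeros, indices pass independently with probability $p$, so draw a geometric variable with parameter $p$ and jump that far to the next passing index.
If the jump would leave the run, no further index of the run passes, and the scan resumes just after the run.
Stop and return $\emptyset$ once $N+1$ indices have passed.
Each draw handles a nonzero entry, finishes one of at most $N+1$ runs, or finds a passing index.
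Hence there are at most $3N+2$ draws.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $\beta\in(0,1)$, and set
\[
\alpha=\frac{4\ell}{\eps}\,\max\Bigl\{\ln\frac{|\Sigma|}{\beta},\ \ 8\log\ell\cdot\ln\frac{n\ell}{\beta}\Bigr\}.
\]
For all thresholds $\tlo\ge\ell\log\ell$ and $\tup\ge\tlo+2\alpha$, there is an $\eps$-DP algorithm that outputs a $(\tup,\tlo)$-IE set with probability at least $1-\beta$.
On every run it uses $O(n\lb)$ time and $O(n\ell)$ space.
\end{theorem}

\begin{corollary}[Main Theorem of~\cite{GHW26}]\label{cor:ghw}
Let
\[
\tau^*=\frac{4\ell}{\eps}\cdot\log\ell\cdot\log(n\lb)\cdot\log\lb\cdot\ln\frac{n\lb}{\beta}.
\]
The conclusion of Theorem~\ref{thm:main} holds for $\tup=9\tau^*$ and $\tlo\ge\ell\log\lb$, provided that
\begin{equation}\label{eq:implicit}
\tlo\le\tau^*
\qquad\text{and}\qquad
\frac{\ell}{\eps}\ln\frac{|\Sigma|}{\beta}\le\tau^*.
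\end{equation}
\end{corollary}

\begin{proof}
If $n=1$, all frequencies are at most $\ell\le\tlo<\tup$, so the empty set is a correct output.
Otherwise $\log(n\lb)\log\lb\ge2$, so $\alpha\le4\tau^*$ and $\tlo+2\alpha\le9\tau^*$.
\end{proof}

Neither inequality in~\eqref{eq:implicit} is printed in the statement in~\cite{GHW26}.
The first is used in the correctness proof there, in the step $5\tau^*\ge4\tau^*+\tlo$, and some upper bound on $\tlo$ is plainly needed.
The second holds whenever $|\Sigma|\le(n\ell)^{4\log(n\ell)}$, well beyond the polynomial-size alphabets assumed in that paper's discussion of suffix trees.
Appendix~\ref{app:alphabet} shows that it is necessary up to a constant factor.

\subsection{Prior Techniques}
Testing the lengths $1,2,\dots,\ell$ in turn lets one position of one user's string affect $\ell$ nested counts, which leads to error of order $\ell^2/\eps$.
The algorithms of~\cite{BBGS25,GHW26} query nested strings, and control the cost by releasing differences of counts along heavy paths.
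To keep the search small, the algorithm of~\cite{GHW26} also rewrites the input in binary and builds a sparse suffix tree of candidates in each phase.
We avoid the first device by never counting nested strings in the same round.
We avoid the other two because Lemma~\ref{lem:filter} does not need the candidates to be listed.

\subsection{Overview}
If $\tlo\ge n\ell$, no frequency reaches $\tup$, and we output the empty set.
Assume from now on that $\tlo<n\ell$, and put
\[
m=\lfloor\log\ell\rfloor,\qquad N=\lfloor n\ell/\tlo\rfloor .
\]
Since $\ell\le m\ell\le\tlo<n\ell$, we have $n\ge2$, $N\ge1$ and $mN\le n$.
All calls to $\Filter$ use this $N$ and the $\alpha$ of Theorem~\ref{thm:main}.

Given the set $T$ of strings found so far, define the \emph{score} of a string $P$ by
\[
g_T(P)=
\begin{cases}
\max\{f_D(P)-\tlo,\,0\} & \text{if } P\notin T,\\
0 & \text{if } P\in T.
\end{cases}
\]
For a set $Q$ of strings, write $g_T[Q]$ for the vector $(g_T(P))_{P\in Q}$.
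Algorithm~\ref{alg:main} is the whole procedure.
We call an iteration of its loop a \emph{round}; there are $2m$ of them.

\begin{algorithm}[ht]
\DontPrintSemicolon
$T\gets\{\lambda\}$\;
$T\gets T\cup\Filter\bigl(g_T[\Sigma],\ 4\ell/\eps\bigr)$\;
\For{$k=1,2,4,\dots,2^{m-1}$ \textnormal{and then} $k=2^{m-1},\dots,4,2,1$}{
  $U\gets\{u\in T: k \text{ divides } |u| \text{ and } |u|\le\ell-k\}$\;
  $V\gets\{v\in T: |v|=k\}$\;
  $A\gets\Filter\bigl(g_T[U\circ V],\ 8m\ell/\eps\bigr)$\;
  add the strings of $A$ and all their prefixes to $T$\;
}
\KwRet{$T\setminus\{\lambda\}$}\;
\caption{Frequent substrings in two sweeps}
\label{alg:main}
\end{algorithm}

Two facts hold whatever the noise.
First, $T$ is always prefix-closed.
Second, a round with step $k$ adds at most $Nk$ strings, because $|A|\le N$ and each member of $A$ extends a member of $T$ by $k$ letters.
Therefore
\begin{equation}\label{eq:size}
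|T|\le1+N+2N(2^m-1)\le2N\ell .
\end{equation}

The next lemma is the heart of the proof.
It applies to every call to $\Filter$, the first call being the case $T=U=\{\lambda\}$, $V=\Sigma$, $k=1$.

\begin{lemma}\label{lem:key}
Fix a prefix-closed set $T$, a set $U\subseteq T$ of strings with lengths divisible by $k$, and a set $V\subseteq\Sigma^k$.
Then $g_T[U\circ V]$ has sensitivity at most $2\ell$ and at most $N$ nonzero entries.
\end{lemma}

\begin{proof}
Only the strings in $Q=(U\circ V)\setminus T$ can have a nonzero score.
Suppose that $P\in Q$ is a proper prefix of $uv$, where $u\in U$ and $v\in V$.
Both $|P|$ and $|uv|$ are multiples of $k$, so $|P|\le|uv|-k=|u|$.
Then $P$ is a prefix of $u\in T$, which contradicts $P\notin T$.

So no member of $Q$ is a prefix of another, and at most one member starts at any given position of a string $S$.
For $|S|\le\ell$ this gives
\[
\sum_{P\in Q}f_S(P)\le\ell .
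\]
Replacing $S$ by $S'$ changes the score of $P\in Q$ by at most $f_S(P)+f_{S'}(P)$, so the sensitivity is at most $2\ell$.
Also $\sum_{P\in Q}f_D(P)\le n\ell$, so at most $N$ members of $Q$ have frequency above $\tlo$.
\end{proof}

\section{Analysis}\label{sec:analysis}

Theorem~\ref{thm:main} follows from the three lemmas of this section.

\subsection{Correctness}

\begin{lemma}
With probability at least $1-\beta$, Algorithm~\ref{alg:main} outputs a $(\tup,\tlo)$-IE set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, Lemma~\ref{lem:filter}(a) applies to each call, conditionally on any outcome of the earlier ones.
The first call has $M=|\Sigma|$ and $\alpha/b\ge\ln(|\Sigma|/\beta)$.
Each round has $\alpha/b\ge4\ln(n\ell/\beta)$ and, by~\eqref{eq:size}, $M\le4N^2\ell^2$.
As $mN^2\le n^2$ and $n\ell\ge4$, the probability that some call errs is at most
\[
\frac\beta2+2m\cdot2N^2\ell^2\Bigl(\frac{\beta}{n\ell}\Bigr)^4
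\le\frac\beta2+\frac{4\beta}{(n\ell)^2}<\beta .
\]
Assume that no call errs.

\emph{Exclusion.}
Every string returned by $\Filter$ has a positive score.
So it has frequency above $\tlo$, and so do its nonempty prefixes.

\emph{Inclusion.}
Call $P$ \emph{frequent} if $f_D(P)\ge\tup$.
A frequent string either lies in $T$ already or has score at least $2\alpha$.
Hence the first call finds all frequent letters, and a round with step $k$ has the following property.
\begin{quote}
$(*)$ If $u,v\in T$ before the round, $k$ divides $|u|$, $|v|=k$, and $uv$ is frequent, then $uv\in T$ after the round.
\end{quote}
Both halves of a frequent string of length $2k$ are frequent.
By $(*)$ and induction, after the upward sweep $T$ contains all frequent strings of lengths $1,2,4,\dots,2^m$.

Now let $P$ be any frequent string, so $|P|\le\ell<2^{m+1}$.
Following the binary expansion of $|P|$, cut it as $P=v_1v_2\cdots v_t$, where $|v_1|>\dots>|v_t|$ are powers of two.
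Each $v_i$ is frequent, so it lies in $T$ after the upward sweep.
The downward sweep meets the steps $|v_2|,\dots,|v_t|$ in this order, and $|v_i|$ divides $|v_1\cdots v_{i-1}|$.
By $(*)$ and induction on $i\ge2$, the frequent string $v_1\cdots v_i$ lies in $T$ after the downward round with step $|v_i|$.
Thus $P$ is in the output.
\end{proof}

\subsection{Privacy}

\begin{lemma}
Algorithm~\ref{alg:main} is $\eps$-DP.
\end{lemma}

\begin{proof}
The outputs of the earlier calls determine $T$, $U$ and $V$.
With these fixed, the next call post-processes the Laplace mechanism on a vector of sensitivity at most $2\ell$ (Lemma~\ref{lem:key}).
By Lemma~\ref{lem:laplace}, the first call is $(\eps/2)$-DP and each of the other $2m$ calls is $(\eps/(4m))$-DP.
Lemma~\ref{lem:composition} completes the proof.
\end{proof}

\subsection{Performance}

\begin{lemma}
Algorithm~\ref{alg:main} can be implemented in $O(n\lb)$ time and $O(n\ell)$ space in the worst case.
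\end{lemma}

\begin{proof}
\emph{Preprocessing.}
Every string with a nonzero score lies in the prefix-closed set
\[
H=\{\lambda\}\cup\{P: f_D(P)>\tlo\}.
\]
The frequencies of the strings of any one length sum to at most $n\ell$, so $|H|\le1+N\ell\le1+n\ell$.
Apply Lemma~\ref{lem:suffix} to $S_1\#S_2\#\cdots S_n\#\$$, where $\#$ and $\$$ are new letters, and count the leaves under each node.
Walk down this tree one letter at a time, turning back at a new letter or when the count is at most $\tlo$.
This yields the trie of $H$, with frequencies, in $O(n\ell r)$ time overall.
The children of its root are the nonzero entries for the first call, which then takes $O(N)$ time by Lemma~\ref{lem:filter}(b).

\emph{Runtime of a round.}
Traverse $T$ to list and number the nodes of $U$ and of $V$.
Each string of $U\circ V$ corresponds to exactly one pair of numbers, and we index the pairs lexicographically without listing them.

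To find the nonzero scores, traverse $H$.
Each nonempty $P\in H$ splits uniquely as $P=uv$ with $k$ dividing $|u|$ and $1\le|v|\le k$.
Carry along pointers to the nodes of $P$, $u$ and $v$ in $T$, using a null pointer for a string outside $T$.
A child $Pa$ splits as $(P,a)$ if $k$ divides $|P|$, and as $(u,va)$ otherwise, so two child lookups in $T$ update the pointers.
The nonzero entries are exactly the $P\in H$ with $P\notin T$, $|v|=k$ and $u,v\in T$.

Radix sort their pairs in $O(|T|+N)$ time and sample $A$ by Lemma~\ref{lem:filter}(b).
For each of the at most $N$ returned pairs $(u,v)$, read $v$ from the parent pointers and insert its $k$ letters below $u$.
By~\eqref{eq:size}, the round takes $O((|T|+|H|+Nk)\,r)=O(N\ell r)$ time.
Since $mN\le n$, the $2m$ rounds together take $O(n\ell r)=O(n\lb)$ time.

\emph{Memory.}
The suffix tree, the tries of $H$ and $T$, and the lists of the current round each occupy $O(n\ell)$ words.
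\end{proof}

\section{Conclusion}\label{sec:conclusion}

Private frequent substring mining in near-linear time needs only Laplace thresholding, once the lengths are visited in an order that keeps each round prefix-free.
Like the theorem it reproves, our result concerns the set of frequent strings.
The algorithms of~\cite{BBGS25,GHW26} also compute a noisy count for every string they output, and ours does not.
We leave open whether the factor $\log\ell$ that comes from composing the rounds can be removed.

\appendix

\section{Deferred Proof from Section~\ref{sec:algorithm}}\label{app:alphabet}

This appendix justifies the alphabet condition in~\eqref{eq:implicit} and is not used in the proof of Theorem~\ref{thm:main}.
The argument is a standard packing bound~\cite{HT10}; a closely related bound appears in~\cite{BBGS25}.

\begin{proposition}
Let $|\Sigma|\ge2$ and $0\le\tlo<\tup\le n\ell$.
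If an $\eps$-DP algorithm outputs a $(\tup,\tlo)$-IE set with probability at least $1-\beta$ on every dataset, then
\[
\tup+\ell\ \ge\ \frac{\ell}{\eps}\ln\frac{(|\Sigma|-1)(1-\beta)}{\beta}.
\]
\end{proposition}

\begin{proof}
Fix a letter $z$ and let $t=\lceil\tup/\ell\rceil\le n$.
Let $D_0$ consist of $n$ copies of $z^\ell$.
For each letter $a\ne z$, form $D_a$ by replacing $t$ of the copies with $a^\ell$.
Let $E_a$ be the event that $a$ is the only one-letter string other than $z$ in the output.

On $D_a$ this event has probability at least $1-\beta$.
Applying privacy $t$ times, on $D_0$ it has probability at least $e^{-\eps t}(1-\beta)$.
The events $E_a$ are disjoint, and each is a failure on $D_0$.
Hence $(|\Sigma|-1)e^{-\eps t}(1-\beta)\le\beta$, and the claim follows from $t\ell\le\tup+\ell$.
\end{proof}

Suppose that $\beta\le1/2$, $\ell\le\tlo\le\tau^*$ and $\tup=9\tau^*\le n\ell$.
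The proposition gives $\frac\ell\eps\ln\frac{|\Sigma|}{4\beta}\le10\tau^*$.
Since $\frac\ell\eps\ln4\le\tau^*$, every algorithm needs $\frac\ell\eps\ln\frac{|\Sigma|}{\beta}\le11\tau^*$.
This is the second condition in~\eqref{eq:implicit} up to the factor $11$.

The requirement can fail.
For $\ell=2$, $\eps=1$, $\beta=1/2$, $|\Sigma|=2^n$ and $\tlo=\ell\log\lb$, we have $\tau^*=\Theta(\log^3n)$, while the left-hand side is $\Theta(n)$.
In~\cite{GHW26} the alphabet term is lost in the base case of the correctness proof, where the Laplace tail bound is applied to all letters without a union bound.

\section{Related Work}\label{app:related}

\paragraph{Doubling.}
Identifying repeated substrings by doubling their length goes back to Karp, Miller and Rosenberg~\cite{KMR72}.
Under privacy, candidates are built from frequent halves in~\cite{GKMS22} for heavy hitters and in~\cite{BBGS25} for substrings.
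Doubling followed by halving is the classical pattern of unbounded search~\cite{BY76}.

\paragraph{Heavy Nodes in Trees.}
Ghazi et al.~\cite{GKKMW23} accept all ancestors of an accepted node without testing them.
Lumberjack~\cite{LECB26} combines such propagation with a binary search over levels and with sparse histograms, so that a record meets logarithmically many tests.
It is the closest precursor of our downward sweep, and BetweenCut~\cite{BCXY26} refines it.
Both work under approximate privacy.

Lebeda and Wu~\cite{LW26} analyze a pure-DP version of Lumberjack as a baseline.
They then obtain the optimal error $O((h+\ln\frac1\beta)/\eps)$ for frequent prefixes of $h$-bit records, using among other things the low sensitivity of counts on an antichain.
Treating each of a user's $\ell$ suffixes as a record in that bound gives error of order $\ell^2\log|\Sigma|/\eps$.
We save the extra factor $\ell$ by drawing extensions only from blocks already found, so that the union bound ranges over polynomially many strings.

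\paragraph{Sparse Histograms.}
Lemma~\ref{lem:filter} follows~\cite{CPST12}.
Versions with bounded output size and finite-precision arithmetic appear in~\cite{BV19,KLW25}.
Kim et al.~\cite{KGKY21} sample from an implicit set of candidate $n$-grams to avoid listing it.
Clipping small counts to a common value before adding noise, as our score does, is also a feature of PrivTree~\cite{ZXX16}.
The use of $\tlo$ to bound the number of surviving strings, and thereby the running time, is taken from~\cite{GHW26}.

\end{document}
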